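\documentclass[reqno]{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\numberwithin{equation}{section}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cSD}{\mathcal{SD}}
\newcommand{\cSV}{\mathcal{SV}}
\newcommand{\cDV}{\mathcal{DV}}
\newcommand{\cDD}{\mathcal{DD}}
\newcommand{\cF}{\mathcal{FFV}}
\newcommand{\fine}{\mathcal{FV}}
\newcommand{\proj}{\mathcal{PV}}
\newcommand{\haus}{\mathcal{HT}}
\DeclareMathOperator{\supp}{supp}

\title{Separation and projectivity for diffeological vector spaces}
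\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all implications among the conditions on a diffeological vector space
compared by Christensen and Wu, and answer three of their questions.
Smooth functionals separate points exactly when smooth linear functionals do.
This is strictly stronger than being Hausdorff with fine finite-dimensional subspaces,
even when the underlying topology is that of a Hilbert space.
A Fr\"olicher vector space need not be determined by its smooth linear functionals.
We also prove that a projective diffeological vector space is either fine or has
the free space on the circle as a smooth direct summand.
Exactly eleven combinations of the conditions occur, and we find all dimensions
in which each one does.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A diffeological vector space is a real vector space with a notion of smooth family of
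vectors that is compatible with the linear operations.
The definition covers function spaces, their subspaces and quotients, and tangent spaces
of singular spaces. In this generality one needs regularity conditions, and one needs
to know how they are related.

The theory of fine diffeological vector spaces is due to Iglesias-Zemmour~\cite{I},
and that of projective ones to Wu~\cite{Wu}.
Christensen and Wu~\cite{CW} compared these two notions with several separation
properties and arranged most of them in a chain.
In this paper we settle the two containments that they left undecided, find further
implications, and show that the resulting list is complete.

Here are the classes in question; the terms are recalled in
Section~\ref{se:background}. A diffeological vector space $V$ belongs to
\begin{itemize}
\item $\fine$ if it is fine, and to $\proj$ if it is projective;
\item $\cSV$ if the smooth linear functionals $V \to \R$ separate its points, and to
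      $\cSD$ if the smooth, not necessarily linear, functionals do;
\item $\cF$ if each of its finite-dimensional subspaces is fine;
\item $\haus$ if its $D$-topology is Hausdorff;
\item $\cDV$ if the smooth linear functionals detect its plots, and to $\cDD$ if
      the smooth functionals do.
\end{itemize}
The spaces in $\cDD$ are called \dfn{Fr\"olicher}.
The other seven symbols are those of~\cite{CW}.
The main theorem of that paper says that
\[
  \fine \subsetneq \proj \subsetneq \cSV \subseteq \cSD \subseteq \cF \cap \haus
\]
and that $\cF$ and $\haus$ are incomparable.
Whether the last two containments are proper is left open there, as is the question
of whether $\cDV = \cDD$ (see the comments after Theorem~1.1 and Definition~3.26
of~\cite{CW}). We know of no earlier answer to any of the three.

\begin{thm}\label{thm:main1}
We have
\[
  \fine \subsetneq \proj \subsetneq \cSV = \cSD \subsetneq \cF \cap \haus
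  \quad\text{and}\quad
  \fine \subsetneq \cDV \subsetneq \cDD .
\]
Moreover, $\cDD \cap \proj = \fine$ and
$\cDD \cap \cSV = \cDD \cap \cF = \cDD \cap \haus$.
\end{thm}

The gap between $\cSD$ and $\cF \cap \haus$ cannot be closed by asking for a complete
or normable topology. We show in Theorem~\ref{thm:top} that \emph{every}
infinite-dimensional metrizable vector space topology is the $D$-topology of a space in
$\cF$ on which all smooth functionals are constant.

The equality $\cDD \cap \proj = \fine$ comes from a dichotomy, which describes the first
step of the chain. Write $F(X)$ for the free diffeological vector space on $X$,
and $\cont$ for the cardinality of $\R$.

\begin{thm}\label{thm:main2}
A projective diffeological vector space is either fine or has $F(S^1)$ as a smooth
direct summand. In particular, it is fine if it is Fr\"olicher or has dimension less
than $\cont$.
\end{thm}

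Previously it was known that a projective space of dimension less than $\cont$ is fine
if it is finite-dimensional or free, and that $F(\R)$ is not in $\cDV$
\cite[Theorem~3.19, Propositions~3.25 and~3.33]{CW}.

Our last theorem decides every possible implication among the eight conditions and their
negations, with any restriction on the dimension.
By Theorem~\ref{thm:main1}, each diffeological vector space lies in exactly one row and
one column of the following table.

\begin{thm}\label{thm:main3}
The cells marked with a dash are empty. Each of the other eleven cells contains a space
of dimension $\kappa$ if and only if the cardinal $\kappa$ is at least the entry shown.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cl|ccc}
  & & \cDV & \cDD \setminus \cDV & \text{not in } \cDD \\ \hline
1 & \fine                           & 0        & -        & -        \\
2 & \proj \setminus \fine           & -        & -        & \cont    \\
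3 & \cSV \setminus \proj            & \aleph_0 & \aleph_0 & \aleph_0 \\
4 & (\cF \cap \haus) \setminus \cSV & -        & -        & \aleph_0 \\
5 & \cF \setminus \haus             & -        & -        & \aleph_0 \\
6 & \haus \setminus \cF             & -        & -        & 1        \\
7 & \text{not in } \cF \cup \haus   & 1        & \aleph_0 & 1
\end{array}
\]
\end{thm}

This contains Theorems~1.1, 1.2 and~1.3 of~\cite{CW}.

The proofs are in Section~\ref{se:dvs}.
The equality $\cSV = \cSD$ is Theorem~\ref{thm:SV=SD}, and needs only a directional
derivative. The dichotomy is Theorem~\ref{thm:dichotomy}, and
$\cDV \neq \cDD$ is part of Proposition~\ref{prop:three}.
The three theorems above are assembled in Subsection~\ref{ss:assembly}, and
Section~\ref{se:applications} draws some consequences for splittings and projectivity.
The construction behind Theorem~\ref{thm:top} is postponed to Section~\ref{se:top}.
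Both that construction and the dichotomy rest on an analysis, in
Subsection~\ref{ss:stationary}, of the plots of a free space whose supports do not move.

\section{Background and conventions}\label{se:background}

We collect the definitions and the known results that we use.
The book~\cite{I} is a general reference.

A \dfn{diffeology} on a set $X$ is a collection of functions $U \to X$, the \dfn{plots},
defined on open subsets of Euclidean spaces. It must contain the constant functions,
be closed under precomposition with smooth maps, and contain every function that is
locally a plot. A map is \dfn{smooth} if it takes plots to plots, and a smooth map is a
\dfn{subduction} if every plot of its target lifts locally to a plot of its source.
The \dfn{$D$-topology} is the finest topology for which all plots are continuous;
smooth maps are continuous for it.
A diffeology is \dfn{discrete} if all plots are locally constant, and \dfn{indiscrete}
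if all functions are plots.

In a \dfn{diffeological vector space}, addition and scalar multiplication are required
to be smooth. Any family of functions from Euclidean open sets to a vector space $V$
\dfn{generates} a vector space diffeology. Its plots are the functions that are locally
finite sums $\sum_i r_i \cdot (p_i \circ g_i)$, where the $r_i$ and $g_i$ are smooth and
each $p_i$ is constant or belongs to the family.
The empty family generates the \dfn{fine} diffeology.
Thus a \dfn{fine plot} is locally an ordinary smooth map to a finite-dimensional
subspace, and it is a plot for every vector space diffeology.

For a diffeological space $X$, the \dfn{free} diffeological vector space $F(X)$ has a
basis $\{[x] \mid x \in X\}$, and its plots are locally of the form
\begin{equation}\label{eq:free}
  \mu(u) = \sum_{i=1}^N r_i(u)\,[g_i(u)],
\end{equation}
with $r_i$ smooth real-valued functions and $g_i$ plots of $X$.
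Smooth maps from $X$ to a diffeological vector space extend uniquely to smooth linear
maps on $F(X)$ \cite[Proposition~3.5]{Wu}.
We write $\mu_x(u)$ for the coefficient of $[x]$ in $\mu(u)$, and
$\supp \mu(u)$ for the set of $x$ with $\mu_x(u) \neq 0$.
We will also use the norm $\|\sum_x a_x [x]\| = \sum_x |a_x|$.
Plots of $F(X)$ are locally bounded in this norm, but need not be continuous.

A diffeological vector space $V$ is \dfn{projective} if smooth linear maps out of $V$
have smooth linear lifts along all linear subductions.
It is in $\cDV$ (resp.\ $\cDD$) if a function $p : U \to V$ is a plot as soon as
$f \circ p$ is smooth for all smooth linear (resp.\ all smooth) $f : V \to \R$.
A \dfn{smooth direct summand} of $V$ is a space $W$ such that $V \cong W \times W'$ for
some $W'$. Equivalently, $W$ is a retract of $V$ by smooth linear maps
\cite[Theorem~3.16]{Wu}.

\begin{thm}\label{thm:known}\
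\begin{enumerate}
\item $\fine \subseteq \proj \subseteq \cSV \subseteq \cF \cap \haus$
      \textup{\cite[3.8, 3.14, 3.16 and 3.20]{CW}}.
\item $\fine \subseteq \cDV \subseteq \cDD$ \textup{\cite[Subsection~3.5]{CW}}.
\item $F(M)$ is projective for every manifold $M$ \textup{\cite[Corollary~6.4]{Wu}}.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:closure}
Each of the eight classes other than $\proj$ is closed under taking subspaces.
Each of the eight classes contains $V \times W$ if and only if it contains both $V$
and $W$.
\end{lem}

\begin{proof}
For subspaces of fine spaces, see~\cite[Remark~3.2]{CW}. The case of $\cF$ is immediate,
and the other cases follow by restricting functionals or $D$-open sets.
The factors of a product are both subspaces and retracts, and retracts of projectives
are projective. This gives ``only if''.

For ``if'', the case of $\fine$ is clear from the description of fine plots.
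The case of $\cF$ follows, since a finite-dimensional subspace of $V \times W$ lies in
the product of its two projections. For $\proj$, use that $V \times W$ is also a
coproduct. For the remaining classes, pull back functionals or $D$-open sets along the
projections.
\end{proof}

\medskip
\noindent
\textbf{Conventions}
\smallskip

Vector spaces are real, and dimension means the cardinality of a Hamel basis.
Subsets and products carry the induced diffeologies.
The letter $U$ always denotes an open subset of a Euclidean space.
For $n \geq 1$, let $I_n = (\frac{1}{n+1}, \frac1n)$ and let $t_n$ be its midpoint.
We fix a smooth function $\phi : \R \to [0,1]$ which is positive exactly on $(0,1)$ and
has $\phi(\frac12) = 1$, and we put
\[
  \phi_n(t) = \phi\bigl(n(n+1)t - n\bigr).
\]
Then $\phi_n$ is positive exactly on $I_n$, $\phi_n(t_n) = 1$, and for each $k$ the
maximum of $|\phi_n^{(k)}|$ grows at most polynomially in $n$.

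\section{Comparing the conditions}\label{se:dvs}

We treat the conditions in turn, and then combine the results.

\subsection{Separation of points}

The following construction is standard in the convenient calculus of locally convex
spaces \cite[Section~3]{KM}. We observe that for real-valued functions it requires no
assumption on $V$.

\begin{lem}\label{lem:derivative}
Let $O$ be a $D$-open subset of a diffeological vector space $V$, let $f : O \to \R$ be
smooth, and let $x \in O$. Then
\[
  d_x f(v) := \frac{d}{dt}\Big|_{t=0} f(x+tv)
\]
defines a smooth linear functional on $V$.
\end{lem}

\begin{proof}
For $v, w \in V$, the function $(s,t) \mapsto f(x+sv+tw)$ is defined and smooth near the
origin of $\R^2$. The chain rule gives
$d_xf(av+bw) = a\,d_xf(v) + b\,d_xf(w)$ for $a,b \in \R$.

If $p : U \to V$ is a plot, then so is $(t,u) \mapsto x + tp(u)$.
Hence $f(x+tp(u))$ is defined and smooth on an open neighbourhood of $\{0\} \times U$.
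Its $t$-derivative at $t = 0$ is $d_xf \circ p$, which is therefore smooth.
\end{proof}

Let $K(V)$ be the intersection of the kernels of the smooth linear functionals on $V$,
so that $V \in \cSV$ if and only if $K(V) = 0$.

\begin{thm}\label{thm:SV=SD}
Two points $x, y$ of a diffeological vector space $V$ satisfy $f(x) = f(y)$ for all
smooth $f : V \to \R$ if and only if $y - x \in K(V)$.
In particular, $\cSV = \cSD$.
\end{thm}

\begin{proof}
Necessity is clear. If $v = y - x$ is in $K(V)$ and $f$ is smooth, then
$\frac{d}{dt} f(x+tv) = d_{x+tv}f(v) = 0$ for all $t$, by Lemma~\ref{lem:derivative}.
So $f(x) = f(y)$.
\end{proof}

\begin{rem}
Combined with the easy containment $\cSV \subseteq \cF$, this gives a short proof that
$\cSD \subseteq \cF$, the result to which~\cite[Section~5]{CW} is devoted.
Case~1 of the proof there, credited to Chengjie Yu, is a finite-dimensional precursor
of our argument: it finds a direction annihilated by all gradients.
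\end{rem}

\subsection{Stationary plots}\label{ss:stationary}

In this subsection, $M$ is a disjoint union of any number of open subsets of Euclidean
spaces, possibly of different dimensions.

\begin{de}\label{de:moves}
A plot $\mu : U \to F(M)$ \dfn{moves} if on some non-empty open $U' \subseteq U$ it can
be written as
\[
  \mu = \sum_{j=1}^k s_j\,[h_j], \qquad k \geq 1,
\]
where the $s_j : U' \to \R$ are smooth and nowhere zero, the $h_j : U' \to M$ are smooth
with pairwise disjoint images, and the differential of $h_1$ is nowhere zero.
Otherwise, $\mu$ is \dfn{stationary}.
\end{de}

The coefficients of the plot $t \mapsto [t]$ of $F(\R)$ are discontinuous.
This cannot happen for a stationary plot.

\begin{lem}\label{lem:stationary}
Let $\mu : U \to F(M)$ be a stationary plot of the form~\eqref{eq:free}.
Then each coefficient $\mu_x$ is smooth, and for every multi-index $\alpha$,
\[
  |\partial^\alpha \mu_x| \leq \sum_{i=1}^N |\partial^\alpha r_i| .
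\]
\end{lem}

\begin{proof}
Consider the finitely many closed subsets
\[
  \{g_i = g_{i'}\}, \qquad \{dg_i = 0\}, \qquad
  \Bigl\{\sum_{i \in A} r_i = 0\Bigr\} \quad (A \subseteq \{1,\dots,N\})
\]
of $U$. Their boundaries are nowhere dense. Let $u$ be a point on none of these
boundaries. A small ball around $u$ is then either contained in or disjoint from each
of the sets. On this ball, collect the terms of~\eqref{eq:free} with equal $g_i$ and
discard those whose total coefficient is zero. We obtain $\mu = \sum_j s_j [h_j]$, where
the $s_j$ are nowhere zero and are sums of the $r_i$ over disjoint sets of indices.
The points $h_j(u)$ are distinct, so after shrinking the ball the $h_j$ have disjoint
images. Each $h_j$ is constant or has nowhere zero differential.
Since $\mu$ is stationary, all of them are constant.

Now let $f : M \to [0,1]$ be smooth, and consider the smooth function
\[
  \langle f, \mu \rangle := \sum_x f(x)\,\mu_x = \sum_i r_i \cdot (f \circ g_i).
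\]
Near $u$ it is a linear combination of the $s_j$ with constant coefficients in $[0,1]$.
Hence
\begin{equation}\label{eq:bound}
  |\partial^\alpha \langle f, \mu \rangle| \leq \sum_i |\partial^\alpha r_i|
\end{equation}
at $u$. Such points $u$ are dense, so~\eqref{eq:bound} holds on all of $U$.

Finally, choose smooth $f_m : M \to [0,1]$ with $f_m(x) = 1$ and with supports shrinking
to $x$. Then $\langle f_m, \mu \rangle \to \mu_x$ pointwise.
By~\eqref{eq:bound} and the Arzel\`a--Ascoli theorem, a subsequence converges locally
uniformly together with all of its derivatives. Both claims follow.
\end{proof}

Let $E$ be a Hausdorff topological vector space, not necessarily locally convex.
Call $P : U \to E$ \dfn{partially smooth} if it is continuous and all of its iterated
partial derivatives exist and are continuous. This is a local condition, it is preserved
by finite sums, and it holds for fine plots.
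A finite-dimensional subspace $W$ of $E$ is closed and has its usual topology.
So a partially smooth map with values in $W$ is an ordinary smooth map to $W$.

\begin{lem}\label{lem:sparse}
Let $(a_x)$ be a family of smooth functions $U \to \R$, at most $N$ of which are
non-zero at any point. Suppose that $\sup_x |\partial^\alpha a_x|$ is locally bounded
for each $\alpha$. If $(y_x)$ is a bounded family in $E$, then $\sum_x a_x y_x$ is
partially smooth.
\end{lem}

\begin{proof}
A product of $N+1$ of the $a_x$ with distinct indices vanishes identically.
Since formal power series form an integral domain, at most $N$ of the $a_x$ have
non-zero Taylor series at any given point.
So $P_\alpha := \sum_x (\partial^\alpha a_x)\,y_x$ is defined.

Let $B$ be the set of sums of at most $2N$ vectors $\lambda y_x$ with
$|\lambda| \leq 1$. It is bounded. Fix $u \in U$ and $\alpha$, and let $e_i$ be a
coordinate vector. By Taylor's theorem, there is a constant $C$ such that
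\begin{gather*}
  P_\alpha(u') - P_\alpha(u) \in C\,|u'-u|\,B, \\
  \frac{P_\alpha(u+te_i) - P_\alpha(u)}{t} - P_{\alpha+e_i}(u) \in C\,|t|\,B
\end{gather*}
for $u'$ near $u$ and small $t \neq 0$. Indeed, each expression involves two points of
$U$, and hence at most $2N$ indices $x$.
As $B$ is bounded, $P_\alpha$ is continuous and $\partial_i P_\alpha = P_{\alpha+e_i}$.
\end{proof}

Applying the two lemmas locally gives:

\begin{cor}\label{cor:stationary}
If $\mu : U \to F(M)$ is a stationary plot and $y : M \to E$ is any function with
bounded image, then $\sum_x \mu_x \, y(x)$ is partially smooth. \qed
\end{cor}

\subsection{Projective diffeological vector spaces}

\begin{thm}\label{thm:dichotomy}
If $V$ is projective, then $V$ is fine or $F(S^1)$ is a smooth direct summand of $V$.
\end{thm}

The first case of the proof adapts Riesz's classical argument that a compact idempotent
has finite rank.

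\begin{proof}
Let $M$ be the disjoint union of the domains $U_p$ of all plots $p$ of $V$.
The plots define a smooth map $M \to V$, whose extension $\pi : F(M) \to V$ is a linear
subduction. Since $V$ is projective, $\pi$ has a smooth linear section $\sigma$.
The map $e = \sigma \circ \pi$ is the identity on $\sigma(V)$, and
$e[x] = \sigma(p(x))$ for $x \in U_p$.

\smallskip
\noindent
\textbf{Case 1:} For every plot $p$ of $V$, the plot $\sigma \circ p$ is stationary.

Apply Corollary~\ref{cor:stationary} to the normed space $F(M)$ and the function
$y(x) = [x]$. It shows that $x \mapsto e[x]$ is norm continuous on each $U_p$, and hence
on $M$.

Let $p$ be a plot of $V$, let $\mu = \sigma \circ p$, and let $u \in U_p$.
Choose a compact neighbourhood $C$ of $u$ on which $\mu$ has the form~\eqref{eq:free}.
Let $C'$ be the compact set $\bigcup_i g_i(C)$, and let $W$ be the linear span of
$\mu(C)$. Any $w \in W$ with $\|w\| \leq 1$ can be written as
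$\sum_{x \in C'} a_x [x]$ with $\sum_x |a_x| \leq 1$, and then
\[
  w = e(w) = \sum_{x \in C'} a_x \, e[x].
\]
So the unit ball of $W$ lies in the absolutely convex hull of the norm compact set
$\{e[x] \mid x \in C'\}$. This hull is totally bounded, so $W$ is finite-dimensional by
Riesz's lemma.

It follows that all but finitely many $\mu_x$ vanish on $C$. They are smooth by
Lemma~\ref{lem:stationary}, so $p = \pi \circ \mu = \sum_x \mu_x \, \pi[x]$ is a fine
plot near $u$. Thus $V$ is fine.

\smallskip
\noindent
\textbf{Case 2:} For some plot $p$ of $V$, the plot $\sigma \circ p$ moves.

Write $\sigma \circ p = \sum_j s_j [h_j]$ on $U'$ as in Definition~\ref{de:moves}, and
fix $u_0 \in U'$. Choose a smooth $f : M \to \R$ such that $f \circ h_1$ vanishes at
$u_0$ and has non-zero differential there. Choose a smooth $\beta : M \to \R$ which is
$1$ near $h_1(u_0)$ and $0$ near $h_j(u_0)$ for $j > 1$.
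By the implicit function theorem, for small $\lambda > 0$ there is a smooth curve
$\gamma : J = (-\lambda,\lambda) \to U'$ with $\gamma(0) = u_0$ and
\[
  f(h_1(\gamma(t))) = t, \qquad \beta(h_1(\gamma(t))) = 1, \qquad
  \beta(h_j(\gamma(t))) = 0 \quad (j > 1).
\]
Identify $S^1$ with $\R/\lambda\Z$, and let $\tau : \R \to S^1$ be the projection.
Define a smooth linear map $\rho : F(M) \to F(S^1)$ and a plot $a : J \to V$ by
\[
  \rho[x] = \beta(x)\,[\tau(f(x))], \qquad
  a(t) = \frac{p(\gamma(t))}{s_1(\gamma(t))} .
\]
Then $\rho(\sigma(a(t))) = [\tau(t)]$.

Since $J$ is longer than $\lambda$, there is a smooth $\psi : \R \to \R$ with compact
support in $J$ such that $\sum_{k \in \Z} \psi(t+k\lambda) = 1$ for all $t$.
Extend $\psi a$ by zero to a plot $\R \to V$. The locally finite sum
\[
  b(\tau(t)) = \sum_{k \in \Z} (\psi a)(t+k\lambda)
\]
defines a smooth map $b : S^1 \to V$ with $\rho(\sigma(b(z))) = [z]$ for all $z$.
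Its extension $F(S^1) \to V$ is a smooth linear section of $\rho \circ \sigma$.
So $F(S^1)$ is a retract of $V$.
\end{proof}

\subsection{Fine finite-dimensional subspaces and the $D$-topology}

The next result shows how little the condition $\cF$ says about smooth functionals, even
in the presence of a good topology. Its proof occupies Section~\ref{se:top}.

\begin{thm}\label{thm:top}
Let $E$ be an infinite-dimensional metrizable topological vector space.
There are two vector space diffeologies on $E$, both in $\cF$ and both without
non-constant smooth functionals, such that
\begin{enumerate}
\item the $D$-topology of the first is the given topology of $E$;
\item the $D$-topology of the second is indiscrete.
\end{enumerate}
\end{thm}

Part~(2) strengthens~\cite[Proposition~3.23]{CW}, which gives a non-Hausdorff space in
$\cF$ of dimension $\cont$.

\begin{rem}
Metrizability cannot simply be dropped. Give $E$ its finest locally convex topology, for
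which compact sets are finite-dimensional. If this is the $D$-topology of a diffeology
in $\cF$, then every plot lands locally in a finite-dimensional subspace.
So the diffeology is fine, and its smooth functionals separate points.
\end{rem}

\subsection{Diffeologies determined by smooth functionals}

Part~(1) of the next result extends~\cite[Theorem~1.3]{CW} from $\cDV$ to $\cDD$.
Given Theorem~\ref{thm:SV=SD}, the idea is the same as there.

\begin{prop}\label{prop:frolicher}
Let $V$ be in $\cDD$. Then $K(V)$ is indiscrete. Moreover:
\begin{enumerate}
\item If $V$ is in $\cF$ or in $\haus$, then $V$ is in $\cSV$.
\item If $V$ is finite-dimensional, then $V$ is in $\cDV$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:SV=SD}, smooth functionals on $V$ are constant on $K(V)$.
So every function $U \to K(V)$ is a plot.
An indiscrete line is neither fine nor Hausdorff, which gives~(1).

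For~(2), choose a basis $\ell_1, \dots, \ell_k$ of the smooth linear functionals, and
vectors $v_j$ with $\ell_i(v_j) = \delta_{ij}$.
Suppose that each $\ell_i \circ p$ is smooth. Then $\sum_i (\ell_i \circ p)\,v_i$ is a
fine plot, and it differs from $p$ by a function with values in $K(V)$.
So $p$ is a plot.
\end{proof}

Wu proved that $F(X)$ is fine only when $X$ is discrete \cite[Theorem~5.3]{Wu}.
The Fr\"olicher property is already enough.

\begin{prop}\label{prop:free}
For a diffeological space $X$, the space $F(X)$ is in $\cDD$ if and only if $X$ is
discrete.
\end{prop}

\begin{proof}
If $X$ is discrete, then $F(X)$ is fine, and so it is in $\cDD$.

Suppose that $F(X) \in \cDD$ and that $X$ is not discrete.
Then there is a plot $c : \R \to X$ with $c(-1) \neq c(1)$.
Plots of $F(X)$ are locally bounded in norm, so $F(X)$ has no non-zero indiscrete
subspace, and $K(F(X)) = 0$ by Proposition~\ref{prop:frolicher}.
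Hence there is a smooth $f : X \to \R$ with $f(c(-1)) \neq f(c(1))$.

Define $q : \R \to F(X)$ by $q(0) = 0$ and
\[
  q(t) = e^{-1/t^2}\,[c(\sin(1/t))] \quad\text{for } t \neq 0.
\]
Let $\Phi : F(X) \to \R$ be smooth. The smooth function $\Phi(r[c(s)]) - \Phi(0)$ on
$\R^2$ vanishes when $r = 0$, so it equals $r\,\Psi(r,s)$ for some smooth $\Psi$. Thus
\[
  \Phi(q(t)) = \Phi(0) + e^{-1/t^2}\,\Psi\bigl(e^{-1/t^2}, \sin(1/t)\bigr)
  \quad\text{for } t \neq 0.
\]
Near $0$, each derivative of the last factor is bounded by a power of $1/|t|$.
So $\Phi \circ q$ is smooth. As $F(X) \in \cDD$, it follows that $q$ is a plot.

Write $q = \sum_{i=1}^N r_i [g_i]$ near $0$. Given $s \in [-1,1]$, choose non-zero
$u_m \to 0$ with $\sin(1/u_m) = s$. For some $i$ we have $g_i(u_m) = c(s)$ for
infinitely many $m$, and therefore $f(c(s)) = f(g_i(0))$.
So the non-constant continuous function $f \circ c$ takes at most $N$ values on
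$[-1,1]$, which is impossible.
\end{proof}

We now give three diffeologies on the space of finitely supported real sequences
$v = \sum_{n \geq 1} v_n e_n$. Write $\supp v = \{n \mid v_n \neq 0\}$.
\begin{itemize}
\item The plots of $V_1$ are the functions $p$ all of whose coordinates are smooth.
\item The plots of $V_2$ are the plots $p$ of $V_1$ for which the cardinality of
      $\supp p(u)$ is locally bounded.
\item The plots of $V_3$ are the plots $p$ of $V_1$ for which $\supp p(u)$ is locally
      contained in a fixed set of positive integers of asymptotic density zero.
\end{itemize}
These are vector space diffeologies, since
$\supp(av+bw) \subseteq \supp v \cup \supp w$.

\begin{prop}\label{prop:three}
The spaces $V_1$, $V_2$ and $V_3$ are in $\cSV \setminus \proj$. Furthermore,
\[
  V_1 \in \cDV, \qquad V_2 \in \cDD \setminus \cDV, \qquad V_3 \notin \cDD .
\]
\end{prop}

\begin{proof}
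The coordinates are smooth linear functionals, so all three spaces are in $\cSV$, and
$V_1$ is in $\cDV$. For a set $A$ of positive integers, put
$p_A(t) = \sum_{n \in A} \phi_n(t)\,e_n$.
If $A$ is infinite of density zero, then $p_A$ is a plot of all three spaces and is not
a fine plot. The spaces have countable dimension while $F(S^1)$ has dimension $\cont$,
so they are not projective, by Theorem~\ref{thm:dichotomy}.

\smallskip
\noindent
\emph{$V_2$ is in $\cDD$.}
Suppose that $\Phi \circ p$ is smooth for all smooth $\Phi : V_2 \to \R$.
Then $p$ has smooth coordinates. If it is not a plot, there is a sequence $u_k$,
converging in the domain of $p$, such that $A_k := \supp p(u_k)$ has at least $k$
elements. Let
\[
  m_k(v) = \prod_{n \in A_k} v_n^2
  \quad\text{and}\quad
  \Phi(v) = \sum_{k \geq 1} k\,\frac{m_k(v)}{m_k(p(u_k))} .
\]
If $\supp v$ has at most $N$ elements, then $m_k(v) = 0$ for $k > N$.
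So $\Phi$ is well defined, and along any plot of $V_2$ it is locally a polynomial in
finitely many coordinates. Thus $\Phi$ is smooth. But $\Phi(p(u_k)) \geq k$,
contradicting the continuity of $\Phi \circ p$.

\smallskip
\noindent
\emph{$V_2$ is not in $\cDV$.}
Let $\ell$ be a smooth linear functional and let $A = \{n \mid \ell(e_n) \neq 0\}$.
Then $\sum_{n \in A} \phi_n \, e_n/\ell(e_n)$ is a plot, so $\sum_{n \in A} \phi_n$ is
continuous at $0$, and $A$ is finite. Hence $\ell$ is smooth along every plot of $V_1$.
But $\sum_n \phi_n \cdot (e_{n+1} + \dots + e_{2n})$ is a plot of $V_1$ and not
of $V_2$.

\smallskip
\noindent
\emph{$V_3$ is not in $\cDD$.}
The curve $p = \sum_{n \geq 1} \phi_n e_n$ is not a plot of $V_3$.
Let $\Phi : V_3 \to \R$ be smooth. We show that $f = \Phi \circ p - \Phi(0)$ is smooth.
It vanishes for $t \leq 0$, and it is smooth for $t > 0$ because $p$ is a fine plot
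there. By induction on $k$, it is enough to show that $f^{(k)}(t)/t \to 0$ as
$t \to 0^+$, for all $k \geq 0$.

Every sequence tending to $0^+$ has a subsequence in
$\bigcup_{n \in A} \overline{I_n}$ for some set $A$ of density zero.
On these intervals, $f$ and its derivatives agree with those of
$\Phi \circ p_A - \Phi(0)$. The latter function is smooth and vanishes for $t \leq 0$,
so all of its derivatives vanish at $0$. Therefore $f^{(k)}(t)/t \to 0$ along the
subsequence, which suffices.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The first statement is Theorem~\ref{thm:dichotomy}.
The space $F(S^1)$ has dimension $\cont$, and it is not in $\cDD$ by
Proposition~\ref{prop:free}. Since $\cDD$ is closed under subspaces, the second
statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The containments and equalities follow from Theorems~\ref{thm:known}, \ref{thm:SV=SD}
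and~\ref{thm:main2} and Proposition~\ref{prop:frolicher}(1).
The space $F(S^1)$ is in $\proj \setminus \fine$. The space $V_1$ is in both
$\cSV \setminus \proj$ and $\cDV \setminus \fine$, and $V_2$ is in
$\cDD \setminus \cDV$. Theorem~\ref{thm:top}(1) gives spaces in
$(\cF \cap \haus) \setminus \cSD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The ten cells with a dash are empty by Theorem~\ref{thm:main1}.

Next we check the lower bounds. For row~2, use Theorem~\ref{thm:main2}.
A space in row~3, 4 or~5 is in $\cF$ but is not fine, so it is infinite-dimensional.
So is a space in the middle column, by Proposition~\ref{prop:frolicher}(2).
The zero space lies in row~1, so the spaces in rows~6 and~7 are non-zero.

Each bound is attained, as follows.
\begin{itemize}
\item Rows~1 and~2 contain the zero space and $F(S^1)$, respectively.
\item The three cells of row~3 contain $V_1$, $V_2$ and $V_3$.
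\item For rows~4 and~5, apply Theorem~\ref{thm:top} to a normed space of
      dimension $\aleph_0$.
\item Row~6 contains $\R$ with all continuous functions as plots, which is Hausdorff and
      not fine \cite[Example~3.18]{CW}.
\item In row~7, the indiscrete line lies in the first column. Its product with $V_2$
      lies in the second, by Lemma~\ref{lem:closure}. For the third, take $\R$ with all
      locally bounded functions as plots. Every two-valued function is a plot, so this
      line $V$ is neither fine nor Hausdorff, and $K(V) = V$. As $V$ is not indiscrete,
      it is not in $\cDD$, by Proposition~\ref{prop:frolicher}.
\end{itemize}

Finally, a fine space belongs to all eight classes. By Lemma~\ref{lem:closure}, taking
the product with a fine space does not change the cell in which a space lies.
This produces all larger dimensions.
\end{proof}

\section{Some applications}\label{se:applications}

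Christensen and Wu showed that the finite-dimensional subspaces of a space in $\cSV$ are
smooth direct summands \cite[Theorem~4.2]{CW}.
This splitting property can now be read off from the underlying diffeological space.

\begin{cor}
Smooth functionals separate the points of a diffeological vector space $V$ if and only
if every finite-dimensional subspace of $V$ is fine and is the image of a smooth linear
projection.
\end{cor}

\begin{proof}
If $V \in \cSD$, then $V \in \cSV$ by Theorem~\ref{thm:SV=SD}, so
Theorem~\ref{thm:known}(1) and~\cite[Theorem~4.2]{CW} apply.
Conversely, a smooth linear projection onto a fine line $\R v$ gives a smooth linear
functional which is non-zero on $v$.
\end{proof}

Theorem~\ref{thm:main2} also reduces many questions about projectivity to finding a
single plot which is not fine. For instance, the non-projectivity of
$\prod_\omega \R$ was obtained in~\cite[Example~4.3]{Wu} from a generalization of
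Borel's theorem. It is a special case of the next result. The \dfn{canonical diffeology}
of a locally convex space consists of the functions whose composites with all
continuous linear functionals are smooth; see~\cite{ADM} for a recent study.

\begin{cor}
A metrizable locally convex space with its canonical diffeology is projective if and
only if it is finite-dimensional.
\end{cor}

\begin{proof}
Such a space is in $\cDV$ by definition, so it is projective if and only if it is fine.
It is fine when it is finite-dimensional. Otherwise it contains a linearly independent
null sequence $(y_n)$, and $\sum_n 2^{-n} \phi_n \, y_n$ is a plot, by
Lemma~\ref{lem:sparse}, which is not a fine plot.
\end{proof}

\begin{ex}
Let $A \subseteq \R$ have cardinality less than $\cont$, and let $V$ be its span in
$F(\R)$. By~\cite[Proposition~3.24]{CW}, $V$ is fine exactly when $A$ has no
accumulation point in $\R$. By Theorem~\ref{thm:main2}, this is also the exact condition
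for $V$ to be projective. For example, the span of the vectors $[1/n]$ is not
projective, and so it is not a smooth direct summand of $F(M)$ for any manifold $M$.
\end{ex}

\section{Proof of Theorem~\ref*{thm:top}}\label{se:top}

We use two families of curves. The first, a variant of the special curves
of~\cite[I.2.8]{KM}, detects the topology of $E$. The second rules out non-zero smooth
linear functionals. Its members contain pieces of moment curves of growing dimension,
and this prevents a moving combination of them from lying in a finite-dimensional
subspace. The strategy of generating a diffeology by curves and then controlling
cancellation is also that of~\cite[Proposition~3.23]{CW}, where the values of the curves
are basis vectors.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $O_1 \supseteq O_2 \supseteq \cdots$ be a base of balanced neighbourhoods of $0$ in
$E$, and let $\mathcal B$ be a Hamel basis. Since $\mathcal B$ is infinite, we can choose
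pairwise distinct elements $b_{w,n,k} \in \mathcal B$, indexed by $w \in \mathcal B$ and
integers $1 \leq k \leq n$. Choose $\delta_{w,n} > 0$ so small that
\[
  \delta_{w,n} \sum_{k=1}^n \lambda_k \, b_{w,n,k} \in O_n
  \quad\text{whenever all } |\lambda_k| \leq 1 .
\]
Put $\theta_n = 1/n$ for part~(1), and $\theta_n = 1$ for part~(2).
For each bounded sequence $y = (y_n)$ in $E$ and each $w \in \mathcal B$, define curves
$\R \to E$ by
\begin{align*}
  c_y(t) &= \sum_{n \geq 1} 2^{-n} \phi_n(t)\,y_n, \\
  q_w(t) &= \sum_{n \geq 1} \phi_n(t)
     \Bigl(\theta_n w + \delta_{w,n} \sum_{k=1}^n (t-t_n)^k \, b_{w,n,k}\Bigr).
\end{align*}
The curve $q_w$ is a fine plot on $\R \setminus \{0\}$, and
\begin{equation}\label{eq:values}
  q_w(0) = q_w(1/n) = 0, \qquad q_w(t_n) = \theta_n w .
\end{equation}
By the choice of $\delta_{w,n}$, the curve $q_w - (\sum_n \theta_n \phi_n)\,w$ is
continuous, and it has compact support. So $q_w$ has bounded image, and in part~(1) it is
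continuous.

Let $V$ be $E$ with the vector space diffeology generated by all the curves $c_y$ and
$t \mapsto q_w(t^2)$. The first two steps apply to both choices of $\theta_n$.

\smallskip
\noindent
\textbf{Step 1:} $V$ is in $\cF$.

Let $P : U \to V$ be a plot with values in a finite-dimensional subspace $W$.
It suffices to prove that $P$ is partially smooth as a map to $E$.
This is a local question, so we may assume that
\begin{equation}\label{eq:P}
  P = S + \sum_{w \in A} \sum_{x \in \R} \mu^w_x \, q_w(x) .
\end{equation}
Here $S$ is a sum of $L$ terms, each of the form $r \cdot v$ with $v \in E$ or of the form
$r \cdot (c_y \circ g)$, where $r, g : U \to \R$ are smooth.
The set $A \subseteq \mathcal B$ is finite, and
\[
  \mu^w = \sum_{i=1}^N r_{w,i}\,[g_{w,i}]
\]
is a plot of $F(\R)$ in which each $g_{w,i}$ is the square of a smooth function.
In particular, $\supp \mu^w(u) \subseteq [0,\infty)$.

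We need two properties of $S$. First, it is partially smooth, as one sees by applying
Lemma~\ref{lem:sparse} to the functions $2^{-n} r \cdot (\phi_n \circ g)$. Second:
\begin{itemize}
\item[($*$)] Every non-empty open subset of $U$ has a non-empty open subset on which the
values of $S$ span a space of dimension at most $L$.
\end{itemize}
Indeed, consider a term $r \cdot (c_y \circ g)$ on a non-empty open set. If $g$ takes no
value in any $I_n$ there, the term vanishes. Otherwise we can shrink the set so that $g$
has values in a single $I_n$, and then the term has values in $\R y_n$.
Treating the terms one at a time gives~($*$).

Choose an integer $m > N(L+1)$ so large that, for $w \in A$ and $n \geq m$, no
$b_{w,n,k}$ belongs to $A$ or occurs in the expansion of an element of $W$.
For such $w$ and $n$, let $\pi_{w,n} : E \to \R^n$ be the linear map which records the
coefficients of $b_{w,n,1}, \dots, b_{w,n,n}$. (It need not be continuous.)
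Applying it to~\eqref{eq:P} gives
\begin{equation}\label{eq:cancel}
  -\pi_{w,n}(S(u)) = \delta_{w,n} \sum_{x \in I_n \setminus \{t_n\}}
      \mu^w_x(u)\,\phi_n(x)\,z_n(x),
\end{equation}
where $z_n(x) = \bigl(x-t_n, (x-t_n)^2, \dots, (x-t_n)^n\bigr)$.
By the Vandermonde determinant, the vectors $z_n(x)$ at any $n$ or fewer distinct points
$x \neq t_n$ are linearly independent.

Choose a smooth $\chi : \R \to [0,1]$ which equals $1$ on $(-\infty, \frac{1}{m+1}]$ and
is positive exactly on $(-\infty, \frac1m)$. For $w \in A$, let
\[
  \nu^w = \sum_{i=1}^N r_{w,i} \cdot (\chi \circ g_{w,i})\,[g_{w,i}],
  \quad\text{so that}\quad \nu^w_x = \chi(x)\,\mu^w_x .
\]
We claim that the plot $\nu^w$ is stationary.

Suppose not, and write $\nu^w = \sum_j s_j [h_j]$ on $U'$ as in
Definition~\ref{de:moves}. For $u \in U'$, the points $h_j(u)$ are exactly the elements
of $\supp \mu^w(u) \cap [0, \frac1m)$. The map $h_1 : U' \to \R$ is a submersion, and
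hence open. So we can shrink $U'$ until $h_1(U') \subseteq I_n \setminus \{t_n\}$ for
some $n \geq m$. By~($*$), we can also assume that $S(U')$ spans a space of dimension at
most $L$.

Pick $u_0, \dots, u_L \in U'$ such that the points $x_a = h_1(u_a)$ are distinct.
Since the $h_j$ have disjoint images, $\mu^w_{x_a}(u_b) \neq 0$ if and only if $a = b$.
Now evaluate~\eqref{eq:cancel} at $u_0, \dots, u_L$.
At most $N(L+1) < n$ points $x$ contribute to the right-hand sides, so the vectors
$z_n(x)$ which appear are linearly independent. The vector $z_n(x_a)$ has non-zero
coefficient at $u_a$ and at no other $u_b$.
Hence the $L+1$ right-hand sides are linearly independent. The left-hand sides lie in a
space of dimension at most $L$. This contradiction proves the claim.

For $w \in A$, we now have
\[
  \sum_x \mu^w_x \, q_w(x) = \sum_x \nu^w_x \, q_w(x)
     + \sum_{i=1}^N r_{w,i} \cdot \bigl(((1-\chi)\,q_w) \circ g_{w,i}\bigr).
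\]
The first sum on the right is partially smooth by Corollary~\ref{cor:stationary}, since
$q_w$ has bounded image. The second is a fine plot, since $1-\chi$ vanishes near $0$.
By~\eqref{eq:P}, $P$ is partially smooth.

\smallskip
\noindent
\textbf{Step 2:} Every smooth functional on $V$ is constant.

Let $\ell$ be a smooth linear functional and let $w \in \mathcal B$.
The smooth function $f(t) = \ell(q_w(t^2))$ vanishes at each point $1/\sqrt n$,
by~\eqref{eq:values}. So all of its derivatives vanish at $0$.
As $\theta_n \geq 1/n > t_n$, we get
\[
  |\ell(w)| = \frac{|f(\sqrt{t_n})|}{\theta_n} \leq \frac{|f(\sqrt{t_n})|}{t_n}
  \longrightarrow 0 .
\]
Thus $\ell = 0$. So $K(V) = V$, and Theorem~\ref{thm:SV=SD} gives the claim.

\smallskip
\noindent
\textbf{Step 3:} If $\theta_n = 1/n$, the $D$-topology of $V$ is the topology of $E$.

The generating curves are continuous, so all plots are, and open subsets of $E$ are
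$D$-open. Conversely, let $O$ be $D$-open and suppose that $x \in O$ is not an interior
point of $O$ in $E$. For each $n$, choose $y_n \in O_n$ with $x + 2^{-n} y_n \notin O$.
The sequence $y = (y_n)$ tends to $0$, so it is bounded.
The plot $x + c_y$ sends $0$ into $O$ and sends each $t_n$ outside $O$.
Since $t_n \to 0$, this is a contradiction.

\smallskip
\noindent
\textbf{Step 4:} If $\theta_n = 1$, the $D$-topology of $V$ is indiscrete.

Let $O$ be $D$-open, and let $x \in O$, $w \in \mathcal B$ and $\lambda \in \R$.
By~\eqref{eq:values}, the plot $t \mapsto x + \lambda q_w(t^2)$ sends $0$ to $x$ and
sends each $\sqrt{t_n}$ to $x + \lambda w$. Hence $x + \lambda w \in O$.
Since $\mathcal B$ spans $V$, repeating this shows that $O = V$.
\end{proof}

\end{document}
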